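\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dfan}{\mathcal{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\per}{per}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{A Torelli Theorem for Rational $T$-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

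\begin{document}

\begin{abstract}
A rational $T$-variety of complexity one is described by polyhedral data attached to finitely many points of $\PP^1$. For smooth complete varieties, the Hodge structure on cohomology does not see the position of these points. We show that in dimension at least three their cross ratios are Massey products, provided the polyhedral data satisfy a condition which can always be reached by equivariant blowups. Under this condition, the marked $\AA^1$-homotopy type determines the variety, and the unmarked one determines the points up to finitely many choices. We prove a similar finiteness theorem in higher complexity. Finally, we exhibit a smooth projective toric threefold whose small deformations have uncountably many $\AA^1$-homotopy types.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{$T$-variety} is a normal variety with an effective action of an algebraic torus $T$, and its \emph{complexity} is the codimension of a general orbit. The theory of K.~Altmann, J.~Hausen and H.~S\"u\ss{} \cite{AH,AHS} encodes such a variety by a quotient $Y$, some divisors on $Y$, and a polyhedral complex for each divisor, called a \emph{slice}; see \cite{AIPSV} for a survey. For a rational variety of complexity one, the divisors are points $p_1,\dots,p_m$ of $\PP^1$. Their position is the only continuous parameter in the description.

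It is natural to ask how intrinsic this parameter is. N.~Ilten and R.~Vollmert showed in \cite{IVup} how the quotient and its divisors change when the torus is enlarged or restricted, and in \cite{IVdef} they deformed toric varieties by pulling points of $\PP^1$ apart. The usual way to detect such moduli is a period map. Here it is of no help: for fixed slices, the smooth complete varieties in question are all diffeomorphic, and their Hodge structures are of Tate type.

The aim of this paper is to prove a Torelli theorem nevertheless. We recover the points from the $\AA^1$-homotopy type of the variety in the sense of F.~Morel and V.~Voevodsky \cite{MV}, and hence from the total space of any affine-space bundle over it. No torus action needs to be remembered. Our main result, Theorem~\ref{thm:torelli}, concerns varieties of dimension at least three whose slices are \emph{separating}. This is a combinatorial condition which always holds after blowing up invariant subvarieties of the special fibers, see Proposition~\ref{prop:blowup}. The theorem says that the marked $\AA^1$-homotopy type determines the variety up to isomorphism, and that an unmarked type is compatible with only finitely many configurations of points. For arbitrary slices, Theorem~\ref{thm:cross} gives a criterion for an individual cross ratio to be visible. The picture is quite different for surfaces, where A.~Asok and F.~Morel showed that the $\AA^1$-homotopy type of a smooth complete rational surface depends only on its intersection form \cite{AM}.

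The periods we use are Massey products of divisor classes in the cohomology of the $K$-theory sheaves, and they take values in $\CC^*$. That secondary operations on a projective variety can carry moduli is not a new idea. J.~Carlson, H.~Clemens and J.~Morgan observed it for the mixed Hodge structure on $\pi_3$ \cite{CCM}, and C.~Deninger studied Massey products in Deligne cohomology \cite{Den}. The closest earlier work known to us is that of G.~Placini, J.~Stelzig and L.~Zoller \cite{PSZ}. They found nonzero Aeppli--Bott--Chern Massey products of three divisor classes on simply connected projective manifolds, and related them to cross ratios. Our invariant is a multiplicative algebraic counterpart of theirs, and we compute it in the manner of S.~Bloch's linking pairing for cycles \cite{Blo}. What is added here is that the slices supply enough such products to recover all the points. Moreover, the periods of one variety form a finitely generated group, so the unit equation allows us to dispense with the marking.

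We fix notation in Section~\ref{sec:tvar}, construct the periods in Section~\ref{sec:periods}, and compute them in Section~\ref{sec:dec}. The Torelli theorem is proved in Section~\ref{sec:torelli}. Two further applications follow. Section~\ref{sec:higher} treats $T$-varieties of higher complexity lying over a hyperplane arrangement. In Section~\ref{sec:def} we give a two-parameter deformation of a toric threefold whose $\AA^1$-homotopy type is constant on both axes but takes uncountably many values nearby.

\section{$T$-Varieties over the Projective Line}\label{sec:tvar}

We work over $\CC$. Let $N$ be a lattice of rank $d$ with dual $M$ and torus $T$. Fix a smooth complete fan $\Sigma$ in $N_\QQ$, with toric variety $F$. The primitive generator of a ray $\rho$ is denoted by $v_\rho$.

In this paper, a \emph{slice} is a polyhedral subdivision $S$ of $N_\QQ$ with tailfan $\Sigma$ such that the closed cones over the cells of $S\times\{1\}$ generate a smooth fan in $N_\QQ\oplus\QQ$. For a vertex $v$ of $S$, let $\mu(v)$ be the least positive integer with $\mu(v)v\in N$.

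Consider slices $\dfan=(S_1,\dots,S_m)$ and distinct points $p=(p_1,\dots,p_m)$ of $\PP^1$. By \cite{AHS}, these define a smooth complete $T$-variety of dimension $d+1$ with a morphism
$$
\pi\colon X(\dfan,p)\to\PP^1 .
$$
Away from the $p_i$, this is the trivial family with fiber $F$. Near $p_i$, it is the toric degeneration of $F$ given by the fan over $S_i$. These varieties are exactly the smooth complete rational $T$-varieties of complexity one which are contraction-free in the sense of \cite{IVup}, that is, whose quotient map is a morphism.

We will use the horizontal prime divisors $D_\rho$, for $\rho$ a ray of $\Sigma$, and the vertical prime divisors $D_{i,v}$, for $v$ a vertex of $S_i$. The toric description near $p_i$ gives
\begin{align}
\pi^*(p_i)&=\sum_v\mu(v)D_{i,v},\label{eq:fiber}\\
\Div(\chi^u)&=\sum_\rho\langle v_\rho,u\rangle D_\rho+\sum_{i,v}\mu(v)\langle v,u\rangle D_{i,v}\qquad(u\in M),\label{eq:div}
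\end{align}
cf.\ \cite[Proposition 3.14]{PS}. To a vertex $v$ of a slice $S$ we attach the subfan
$$
\Sigma_v:=\{\sigma\in\Sigma\mid v+\sigma\text{ is a cell of }S\}.
$$
For distinct rays $\rho_1,\dots,\rho_j$, the intersection $D_{i,v}\cap D_{\rho_1}\cap\dots\cap D_{\rho_j}$ is empty unless these rays are the rays of a cone in $\Sigma_v$.

Let $\ZZ[x]$ be the polynomial ring with one variable $x_\rho$ for each ray of $\Sigma$. Let $J_v\subset\ZZ[x]$ be the ideal generated by the linear forms $\ell_u=\sum_\rho\langle v_\rho,u\rangle x_\rho$ and by the squarefree monomials which do not correspond to a cone of $\Sigma_v$. Thus $\ZZ[x]/J_v$ is the Chow ring of the open subset of $F$ given by $\Sigma_v$. If $a,b\in\ZZ[x]$ are homogeneous and their degrees add up to $d$, we write $(a\cdot b)$ for their intersection number on $F$.

\begin{definition}
For a slice $S$, set $A(S):=\bigcap_vJ_v$, where $v$ runs over the vertices of $S$. We call $S$ \emph{separating} if for every vertex $v$, all cones of $\Sigma_v$ are faces of a single cone of $\Sigma$.
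\end{definition}

\begin{lemma}\label{lemma:sep}
If $S$ is separating, then $A(S)$ contains every variable $x_\rho$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma_v$ consists of faces of $\sigma$. If $\rho$ is not a ray of $\sigma$, then $x_\rho$ is a monomial generator of $J_v$. Otherwise, use the smoothness of $\sigma$ to choose $u\in M$ with value $1$ on $v_\rho$ and $0$ on the other rays of $\sigma$. Then $\ell_u-x_\rho$ involves only variables of the first kind.
\end{proof}

\begin{prop}\label{prop:blowup}
After finitely many blowups along smooth invariant centers in the fibers over $p_1,\dots,p_m$, the variety $X(\dfan,p)$ becomes $X(\dfan',p)$ with all slices of $\dfan'$ separating. The slices $\dfan'$ do not depend on $p$.
\end{prop}
\begin{proof}
Let $v$ be a vertex of a slice, and let $\sigma\neq0$ be a maximal cone of $\Sigma_v$. Perform the star subdivision of the cone over $v+\sigma$ at the sum of its primitive generators. This is a blowup of the stated kind. It leaves the tailfan unchanged and creates one new vertex $w$.

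The fan $\Sigma_v$ loses exactly the cone $\sigma$, and the fans of the other old vertices do not change. If $\tau\in\Sigma_w$, then $v+\sigma+\tau$ was a cell before the subdivision. By maximality of $\sigma$, the cone $\tau$ is then a face of $\sigma$. So $w$ satisfies the condition for being separating. We repeat this until $\Sigma_v=\{0\}$ for all the original vertices $v$.
\end{proof}

\begin{ex}[Blowing up a line]\label{ex:line}
Let $N=\ZZ^2$ and $F=\PP^1\times\PP^1$. Blow up $\PP^1\times F$ along the invariant curve of one fiber which corresponds to $e_1$. The resulting slice $S$ has vertices $0$ and $e_1$. The fans $\Sigma_0$ and $\Sigma_{e_1}$ cover the left and the right half-plane, so $S$ is not separating. Still, $x_{e_1}\in J_0$ and $x_{-e_1}\in J_{e_1}$, while $x_{e_1}-x_{-e_1}$ lies in both ideals. Hence $x_{\pm e_1}\in A(S)$.
\end{ex}

\section{Periods}\label{sec:periods}

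\subsection{$K$-Cohomology}
Let $X$ be a smooth variety, and let $\K_j$ be the Zariski sheaf associated with Quillen's functor $K_j$. For a closed subset $Z\subset X$ we write
$$
H^{i,j}_Z(X):=H^i_Z(X,\K_j),
$$
and we omit $Z$ if $Z=X$. Products satisfy $\xi\eta=(-1)^{ii'+jj'}\eta\xi$ for classes of bidegrees $(i,j)$ and $(i',j')$. A unit $f$ defines a class $\{f\}\in H^{0,1}$, with $\{fg\}=\{f\}+\{g\}$. A divisor $D$ defines a class in $H^{1,1}_{|D|}(X)$. We need the following standard facts, for which we refer to \cite{Qui,Gra,Ros}.

\begin{enumerate}
\item[(K1)] We have $H^{i,i}(X)=\CH^i(X)$. The product agrees with the intersection product up to a sign depending only on the degrees.
\item[(K2)] Let $r$ be a point of a smooth variety $Y$ of dimension $k$, and let $f$ be a unit near $r$. Then $\{f\}\xi=\{f(r)\}\xi$ for $\xi\in H^{k,k}_r(Y)$.
\item[(K3)] If $X$ is complete of dimension $n$, then the map $\CC^*\to H^{n,n+1}(X)$ sending $\lambda$ to $\{\lambda\}[\pt]$ is injective. Indeed, push-forward to a point is a left inverse up to sign.
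\item[(K4)] The groups $H^{i,j}$ satisfy Nisnevich excision, and pull-back along an affine-space bundle is an isomorphism.
\end{enumerate}

Let $C(X)$ be the complex of global sections of the cosimplicial Godement resolution of $\bigoplus_j\K_j$. With the Alexander--Whitney product, this is an associative differential graded ring, functorial in $X$. The resolution is flasque, so cochains extend from open subsets, and the cochains supported in $Z$ compute $H_Z(X)$. The product of two cochains with disjoint supports is zero.

We call two smooth varieties \emph{$\AA^1$-equivalent} if they are isomorphic in the $\AA^1$-homotopy category over $\CC$ \cite{MV}. By (K4), the functor $C$ satisfies Nisnevich descent and is $\AA^1$-invariant. It therefore induces a functor from the $\AA^1$-homotopy category to the homotopy category of differential graded rings. So an $\AA^1$-equivalence gives a chain of quasi-isomorphisms between $C(X)$ and $C(X')$. The induced isomorphism on cohomology respects bidegrees and fixes $\{\lambda\}$ for all $\lambda\in\CC^*$.

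\begin{rem}
Two varieties are $\AA^1$-equivalent if some variety $W$ is an affine-space bundle over both. The chain is then simply $C(X)\to C(W)\leftarrow C(X')$. A reader interested only in this case needs no homotopy theory for what follows.
\end{rem}

\subsection{The Period Homomorphism}
Let $X$ be smooth of dimension $n$. Fix positive integers $d_1=1,d_2,d_3,d_4$ with sum $n+1$. Fix also finitely generated free abelian groups $V_i$ with homomorphisms $V_i\to H^{d_i,d_i}(X)$. Let $I_{ij}\subset V_i\otimes V_j$ be the kernel of the multiplication map to $H(X)$, and set
$$
L:=(I_{12}\otimes I_{34})\cap(I_{23}\otimes I_{14})\subset V_1\otimes V_2\otimes V_3\otimes V_4 .
$$
Choose linear maps $c_i\colon V_i\to C(X)$ which send each element to a cocycle representing its class. Since the groups $I_{ij}$ are free, we can also choose linear maps $x\colon I_{12}\to C(X)$ and $y\colon I_{23}\to C(X)$ with
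$$
dx=c_1c_2,\qquad dy=c_2c_3 .
$$
As $d_1=1$, we have $d(xc_3+c_1y)=0$ on $(I_{12}\otimes V_3)\cap(V_1\otimes I_{23})$. This cocycle is a triple Massey product. We multiply it by $c_4$ to remove its indeterminacy, and define
$$
\per\colon L\to H^{n,n+1}(X),\qquad \tau\mapsto\big[(xc_3c_4+c_1yc_4)(\tau)\big].
$$

\begin{prop}\label{prop:per}
The homomorphism $\per$ does not depend on the choices of $c_i$, $x$ and $y$. It is compatible with homomorphisms $V_i'\to V_i$ and is preserved by $\AA^1$-equivalences.
\end{prop}
\begin{proof}
Two choices of $x$ differ by a map $e$ with values in cocycles. This changes $\per(\tau)$ by $([e][c_3][c_4])(\tau)$, which is zero since $\tau\in I_{12}\otimes I_{34}$. Likewise, changing $y$ by $e$ changes $\per(\tau)$ by
$$
([c_1][e][c_4])(\tau)=\pm([e][c_1][c_4])(\tau),
$$
which is zero since $\tau\in I_{23}\otimes I_{14}$.

Now replace one $c_i$ by $c_i+d\varepsilon$. For $i\leq 3$ we adjust $x$ and $y$ as follows.
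\begin{itemize}
\item For $i=1$, add $\varepsilon c_2$ to $x$. Then $xc_3+c_1y$ changes by $d(\varepsilon y)$.
\item For $i=2$, add $-c_1\varepsilon$ to $x$ and $\varepsilon c_3$ to $y$. Then $xc_3+c_1y$ does not change.
\item For $i=3$, add $(-1)^{d_2}c_2\varepsilon$ to $y$. Then $xc_3+c_1y$ changes by $(-1)^{d_2}d(x\varepsilon)$.
\end{itemize}
For $i=4$, the representative of $\per(\tau)$ changes by a sum of products of cocycles with coboundaries. This proves independence of the choices.

A system of choices can be composed with homomorphisms $V_i'\to V_i$, or with a quasi-isomorphism of differential graded rings. The remaining claims follow.
\end{proof}

Suppose now that $X$ is smooth, complete and rational. Then $\Pic(X)$ is finitely generated and free, and $\CH^n(X)=\ZZ[\pt]$. We may thus take $V_i=\Sym^{d_i}\Pic(X)$. Let $\Pi(X)\subset H^{n,n+1}(X)$ be the subgroup generated by the images of the resulting maps $\per$, over all choices of $d_2,d_3,d_4$.

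\begin{definition}
The \emph{period group} of $X$ is
$$
\Gamma(X):=\{\lambda\in\CC^*\mid\{\lambda\}[\pt]\in\Pi(X)\}.
$$
\end{definition}

\begin{cor}\label{cor:gamma}
The group $\Gamma(X)$ is finitely generated. If two smooth complete rational varieties $X$ and $X'$ are $\AA^1$-equivalent, then $\Gamma(X)=\Gamma(X')$ as subgroups of $\CC^*$.
\end{cor}
\begin{proof}
The group $\Pi(X)$ is finitely generated, and $\Gamma(X)$ embeds in it by (K3). An equivalence identifies the Chow rings. Hence $X$ and $X'$ have the same dimension, and $[\pt]$ corresponds to $\pm[\pt]$. By Proposition~\ref{prop:per}, the equivalence also identifies $\Pi(X)$ with $\Pi(X')$.
\end{proof}

\section{Decomposable Classes}\label{sec:dec}

In this section, $X$ is a smooth complete rational variety of dimension $n$ with a surjective morphism $\pi\colon X\to\PP^k$, where $k\geq 1$. We write $h$ for the pull-back of the hyperplane class.

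Let $Z\subset X$ be closed. A \emph{$Z$-product} of degree $j$ is an integer combination of formal products $D_1\cdots D_j$ of divisors with $|D_1|\cap\dots\cap|D_j|\subset Z$. It determines both a class in $H^{j,j}_Z(X)$ and an element of $\Sym^j\Pic(X)$. If $W\subset\PP^k$ is a linear subspace of codimension $c$, we write $[W]\in H^{c,c}_W(\PP^k)$ for the product of $c$ hyperplanes cutting it out.

\begin{definition}
Let $Z=\pi^{-1}(W)$ and $e\geq1$. An element $a\in\Sym^e\Pic(X)$ is \emph{decomposable along $W$} if
$$
\pi^*[W]\cdot a=\sum_\nu\alpha_\nu\beta_\nu\qquad\text{in }H_Z(X)
$$
for some $Z$-products $\alpha_\nu$ of degree $c$ and $\beta_\nu$ of degree $e$.
\end{definition}

The point is that both factors on the right are supported over $W$. This is what makes a period defined and computable.

Let $P\neq Q$ be hyperplanes, let $f$ be a rational function with divisor $P-Q$, and let $r\neq s$ be points outside $P\cup Q$. Suppose that $a$ is decomposable along $P$ and along $Q$, that $b$ is decomposable along $r$ and along $s$, and that $\deg a+\deg b=n-k$. Set $Z=\pi^{-1}(P\cup Q)$ and $Z'=\pi^{-1}(\{r,s\})$. Subtracting the decompositions in pairs, we obtain
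\begin{align}
\pi^*([P]-[Q])\cdot a&=\sum_\nu\alpha_\nu\beta_\nu&&\text{in }H_Z(X),\label{eq:a}\\
b\cdot\pi^*([r]-[s])&=\sum_\kappa\gamma_\kappa\delta_\kappa&&\text{in }H_{Z'}(X).\label{eq:b}
\end{align}
Here $\alpha_\nu,\beta_\nu$ are $Z$-products of degrees $1$ and $\deg a$, and $\gamma_\kappa,\delta_\kappa$ are $Z'$-products of degrees $\deg b$ and $k$.

\begin{theorem}\label{thm:formula}
The tensor $\tau=\sum_{\nu,\kappa}\alpha_\nu\otimes\beta_\nu\otimes\gamma_\kappa\otimes\delta_\kappa$ lies in $L$, and
$$
\per(\tau)=\pm\{f(r)/f(s)\}\cdot h^kab,
$$
with a sign depending only on the degrees. In particular,
$$
\big(f(r)/f(s)\big)^{\deg(h^kab)}\in\Gamma(X).
$$
\end{theorem}
\begin{proof}
The left sides of \eqref{eq:a} and \eqref{eq:b} vanish once supports are forgotten, so $\tau\in I_{12}\otimes I_{34}$. Since $Z$ and $Z'$ are disjoint, all products $\beta_\nu\gamma_\kappa$ and $\alpha_\nu\delta_\kappa$ vanish, so $\tau\in I_{23}\otimes I_{14}$.

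By Proposition~\ref{prop:per}, we may compute $\per(\tau)$ with $V_1,\dots,V_4$ the free groups on the symbols $\alpha_\nu$, $\beta_\nu$, $\gamma_\kappa$ and $\delta_\kappa$. Represent the first two families by cocycles supported in $Z$, and the last two by cocycles supported in $Z'$. We use the same letters for these cocycles. Then $c_2c_3=0$, and we take $y=0$.

Let $U=X\setminus Z$. The boundary map $H(U)\to H_Z(X)$ sends $\{\pi^*f\}a$ to the class \eqref{eq:a}, up to a universal sign. Choose a cocycle on $U$ representing $\pm\{\pi^*f\}a$, with this sign, and extend it to a cochain $x_0$ on $X$. Then $dx_0$ and $\sum\alpha_\nu\beta_\nu$ are cocycles supported in $Z$ with the same class in $H_Z(X)$. After changing $x_0$ by a cochain supported in $Z$, we have
$$
dx_0=\sum_\nu\alpha_\nu\beta_\nu .
$$
The element $\sum\alpha_\nu\otimes\beta_\nu$ is primitive in $I_{12}$, so we may choose $x$ to take the value $x_0$ on it.

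With these choices, $\per(\tau)$ is the class of $x_0\sum\gamma_\kappa\delta_\kappa$. This cocycle is supported in $Z'\subset U$. By \eqref{eq:b}, its class in $H_{Z'}(U)=H_{Z'}(X)$ is
$$
\pm\,\pi^*\big(\{f\}[r]-\{f\}[s]\big)\cdot ab .
$$
By (K2), we may replace $\{f\}[r]$ by $\{f(r)\}[r]$, and similarly for $s$. Forgetting supports turns both $\pi^*[r]$ and $\pi^*[s]$ into $h^k$, which gives the formula. The last claim follows from (K1).
\end{proof}

\section{Recovering the Points}\label{sec:torelli}

We return to $X=X(\dfan,p)$, so that $k=1$. A polynomial in $\ZZ[x]$ is viewed as an element of $\Sym\Pic(X)$ by substituting $D_\rho$ for $x_\rho$.

\begin{lemma}\label{lemma:crit}
Every homogeneous $a\in A(S_i)$ of positive degree is decomposable along $p_i$. The factors $\alpha_\nu$ and $\beta_\nu$ can be given by polynomials in the $D_\rho$ and $D_{i,v}$ which do not depend on $p$.
\end{lemma}
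\begin{proof}
Fix a basis of $M$. For each vertex $v$ of $S_i$, write
$$
a=g_v+\sum_u\ell_uc_{v,u}.
$$
Here $u$ runs over the basis, the $c_{v,u}$ are homogeneous, and $g_v$ lies in the ideal generated by the monomial generators of $J_v$.

Let $Z=\pi^{-1}(p_i)$. For each monomial generator, the corresponding intersection of horizontal divisors misses $D_{i,v}$. Hence $D_{i,v}\,g_v=0$ in $H_Z(X)$.

Let $U\subset X$ be the complement of the fibers over the points $p_j$ with $j\neq i$. By \eqref{eq:div}, the class $\ell_u$ agrees on $U$ with the class of
$$
E_u:=-\sum_w\mu(w)\langle w,u\rangle D_{i,w},
$$
where $w$ runs over the vertices of $S_i$. Since $H_Z(X)=H_Z(U)$ is a module over $H(U)$, we get $D_{i,v}\,\ell_u=D_{i,v}E_u$ in $H_Z(X)$. Together with \eqref{eq:fiber}, this yields
$$
\pi^*[p_i]\cdot a=\sum_v\big(\mu(v)D_{i,v}\big)\cdot\Big(\sum_uE_uc_{v,u}\Big).
$$
Both factors in each summand are $Z$-products.
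\end{proof}

For distinct indices $i,j,l,o$, let $\lambda_{ijlo}(p)$ be the cross ratio $f(p_l)/f(p_o)$, where $\Div f=p_i-p_j$.

\begin{definition}
An $\AA^1$-equivalence between $X(\dfan,p)$ and $X(\dfan,p')$ is \emph{marked} if the induced isomorphism of Picard groups sends each of the classes $D_\rho$ and $D_{i,v}$ to the class of the same name.
\end{definition}

A marking concerns only divisor classes. We do not ask for any compatibility with the torus actions or with the maps to $\PP^1$.

\begin{theorem}\label{thm:cross}
Let $i,j,l,o$ be distinct. Let $a\in A(S_i)\cap A(S_j)$ and $b\in A(S_l)\cap A(S_o)$ be homogeneous of positive degrees adding up to $d$, and set $e=(a\cdot b)$. Then
$$
\lambda_{ijlo}(p)^e\in\Gamma(X(\dfan,p)).
$$
If there is a marked $\AA^1$-equivalence between $X(\dfan,p)$ and $X(\dfan,p')$, then $\lambda_{ijlo}(p)^e=\lambda_{ijlo}(p')^e$.
\end{theorem}
\begin{proof}
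The general fiber of $\pi$ is $F$, so $\deg(hab)=e$. The first claim follows from Lemma~\ref{lemma:crit} and Theorem~\ref{thm:formula}.

By Lemma~\ref{lemma:crit}, the tensors $\tau$ for $p$ and for $p'$ can be given by the same expression in the invariant divisors. A marked equivalence therefore matches them, and it also matches the classes $hab$. Proposition~\ref{prop:per} and Theorem~\ref{thm:formula} now give
$$
\{\lambda_{ijlo}(p)\}\cdot hab=\{\lambda_{ijlo}(p')\}\cdot hab
$$
on $X(\dfan,p)$. Since $hab=\pm e[\pt]$, the second claim follows from (K3).
\end{proof}

To remove the marking we use S.~Lang's theorem on the unit equation \cite{Lan}: if $\Gamma\subset\CC^*$ is a finitely generated subgroup, then only finitely many $\lambda$ satisfy both $\lambda\in\Gamma$ and $1-\lambda\in\Gamma$.

\begin{theorem}\label{thm:torelli}
Consider varieties $X(\dfan,p)$ of dimension at least three all of whose slices $S_1,\dots,S_m$ are separating.
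\begin{enumerate}
\item There is a marked $\AA^1$-equivalence between $X(\dfan,p)$ and $X(\dfan,p')$ if and only if $p'=g(p)$ for some $g\in\PGL_2$. In this case the two varieties are equivariantly isomorphic.
\item Let $X$ be any smooth complete rational variety. Up to $\PGL_2$, there are only finitely many tuples $p$, of any length, such that $X$ is $\AA^1$-equivalent to one of these varieties $X(\dfan,p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho_1,\dots,\rho_d$ be the rays of a maximal cone of $\Sigma$, and set
$$
a=x_{\rho_1},\qquad b=x_{\rho_2}\cdots x_{\rho_d}.
$$
Then $(a\cdot b)=1$. Since $d\geq2$, both $a$ and $b$ have positive degree, so they lie in every $A(S_i)$ by Lemma~\ref{lemma:sep}. Thus Theorem~\ref{thm:cross} applies with $e=1$ to any four distinct indices.

A marked equivalence therefore forces all cross ratios of $p$ and $p'$ to agree, so $p'=g(p)$. Conversely, such a $g$ lifts to an equivariant isomorphism which respects the invariant divisors. This proves (1).

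In the situation of (2), all cross ratios of $p$ lie in $\Gamma(X)$ by Theorem~\ref{thm:cross} and Corollary~\ref{cor:gamma}. If $\lambda$ is a cross ratio of four points, then $1-\lambda$ is the cross ratio of the same points in another order. As $\Gamma(X)$ is finitely generated, Lang's theorem confines all cross ratios of $p$ to a finite set which depends only on $X$. After moving $p_1,p_2,p_3$ to $0,1,\infty$, the remaining points lie in a fixed finite set. Since they are distinct, their number is bounded as well.
\end{proof}

The theorem can also be read as a statement about affine varieties. Every smooth variety carries a \emph{Jouanolou device}, that is, a torsor under a vector bundle whose total space is affine; see \cite[Lemma 3.3.3]{AF}.

\begin{cor}
Fix separating slices $\dfan$ with $d\geq2$, and choose a Jouanolou device $W(p)$ over each $X(\dfan,p)$. Given $p$, there are up to $\PGL_2$ only finitely many $p'$ such that $W(p)\times\AA^i\cong W(p')\times\AA^j$ for some $i,j\geq0$.
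\end{cor}
\begin{proof}
Such an isomorphism induces an $\AA^1$-equivalence between $X(\dfan,p)$ and $X(\dfan,p')$.
\end{proof}

\begin{rem}
Neither hypothesis of Theorem~\ref{thm:torelli} can simply be dropped. In dimension two, the $\AA^1$-homotopy type does not depend on $p$ by \cite{AM}. The same then holds for the product of such a surface with $\PP^1$, whose slices are not separating. Note also that part (2) recovers the points, but makes no claim about the slices. For general slices, we do not know exactly which functions of $p$ are determined by the $\AA^1$-homotopy type.
\end{rem}

\section{Higher Complexity}\label{sec:higher}

We now replace the points of $\PP^1$ by hyperplanes $P_1,\dots,P_m\subset\PP^k$ in general position, with $m\geq k+3$. Let $B_i$ be the blowup of $\PP^k\times\PP^1$ along $P_i\times\{0\}$.

\begin{definition}
A smooth complete variety $X$ is an \emph{adapted model of rank $d$} for $(P_1,\dots,P_m)$ if it has a birational morphism to $\PP^k\times(\PP^1)^d$ such that each of the $d$ projections $X\to\PP^k\times\PP^1$ lifts to every $B_i$.
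\end{definition}

A $T$-variety with $\dim T=d$ and rational quotient $\PP^k$ is equivariantly birational to $\PP^k\times(\PP^1)^d$. If it is complete, then by equivariant resolution of indeterminacy it is dominated by an adapted model on which $T$ still acts. So being adapted, like being separating, is a matter of blowing up enough.

\begin{theorem}\label{thm:higher}
Fix $k$ and a smooth complete rational variety $X_0$. Up to $\PGL_{k+1}$, only finitely many arrangements of hyperplanes in general position in $\PP^k$ have an adapted model of rank $d>k$ which is $\AA^1$-equivalent to $X_0$.
\end{theorem}
\begin{proof}
Let $X$ be such a model, and let $h_1,\dots,h_d$ be the pull-backs of the point classes from the factors $\PP^1$. We first show that $h_j$ is decomposable along $P_i$.

On $B_i$, the total transform of $P_i\times\PP^1$ is $\widetilde P_i+E_i$, where $E_i$ is the exceptional divisor. The point class of $\PP^1$ is represented by $\PP^k\times\{\infty\}$, which misses $E_i$. It is also represented by the sum of $E_i$ and the strict transform of $\PP^k\times\{0\}$, and this strict transform misses $\widetilde P_i$. Pulling back along the $j$th projection, we obtain
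\begin{equation}\label{eq:blow}
\pi^*[P_i]\cdot h_j=\widetilde P_{ij}\cdot E_{ij}\qquad\text{in }H_{\pi^{-1}(P_i)}(X),
\end{equation}
where both divisors on the right lie over $P_i$.

Let $r=P_{i_1}\cap\dots\cap P_{i_k}$ be a vertex of the arrangement. Since $d>k$, we can multiply the identities \eqref{eq:blow} for the pairs $(i_1,2),\dots,(i_k,k+1)$ with each other and with $h_{k+2}\cdots h_d$. The $k$ divisors $\widetilde P_{ij}$ which occur meet only over $r$, and so do the $k$ divisors $E_{ij}$. Hence $b=h_2\cdots h_d$ is decomposable along $r$.

Now take a line cut out by $k-1$ of the hyperplanes, and take four further hyperplanes. Call two of them $P$ and $Q$, and let $r$ and $s$ be the points where the other two meet the line. By general position, $r$ and $s$ are distinct vertices outside $P\cup Q$. We apply Theorem~\ref{thm:formula} with $a=h_1$, so that $\deg(h^kab)=1$. It shows that the cross ratio of the four points on the line lies in $\Gamma(X)=\Gamma(X_0)$. This holds for every ordering of the four hyperplanes. By Lang's theorem, all such cross ratios lie in a finite set depending only on $X_0$.

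Finally, choose coordinates in which the first $k+2$ hyperplanes are given by $z_0,\dots,z_k$ and $z_0+\dots+z_k$. Any other hyperplane has an equation $z_0+c_1z_1+\dots+c_kz_k$. The coefficient $c_j$ is one of the above cross ratios, taken on the coordinate line with coordinates $z_0,z_j$. So there are only finitely many possibilities for the remaining hyperplanes.
\end{proof}

\section{Deforming a Toric Threefold}\label{sec:def}

Ilten and Vollmert proved that homogeneous one-parameter deformations span the space of first-order deformations of any smooth complete toric variety \cite[Theorem 6.5]{IVdef}. We close with an example in which two homogeneous deformations leave the $\AA^1$-homotopy type unchanged, while their combination does not.

Let $y,z_1,z_2$ be coordinates on $(\PP^1)^3$. For $(s,t)\in\AA^2$ with $st\neq1$, the four lines
\begin{align*}
L_1&=\{y=0,\ z_1=0\},& L_2&=\{y=s,\ z_1=\infty\},\\
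L_3&=\{y^{-1}=0,\ z_2=0\},& L_4&=\{y^{-1}=t,\ z_2=\infty\}
\end{align*}
are pairwise disjoint. Let $X_{s,t}$ be the blowup of $(\PP^1)^3$ along their union. These threefolds form a smooth projective family. The fiber $X_{0,0}$ is toric, and the parameters $s$ and $t$ have opposite degrees for its torus.

\begin{theorem}\label{thm:def}
If $st=0$, then some variety is an $\AA^1$-bundle over both $X_{s,t}$ and $X_{0,0}$. If $st\neq0$, then $1-st\in\Gamma(X_{s,t})$. Consequently, the fibers over any analytic neighborhood of the origin have uncountably many $\AA^1$-homotopy types.
\end{theorem}
\begin{proof}
For the first claim, we may assume by symmetry that $t=0$. The surface
$$
G=\{(z_1,z')\in\PP^1\times\PP^1\mid z_1\neq z'\}
$$
is an $\AA^1$-bundle over the $z_1$-line. The function $\varphi=z_1/(z_1-z')$ is regular on $G$. It equals $0$ over $z_1=0$ and $1$ over $z_1=\infty$. Hence the automorphism $y\mapsto y+s\varphi$ of $\PP^1\times G\times\PP^1$ takes the preimages of the four lines for the parameter $(0,0)$ to those for $(s,0)$. Blowing up commutes with flat base change, so
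$$
X_{0,0}\times_{\PP^1}G\cong X_{s,0}\times_{\PP^1}G .
$$

Now let $st\neq0$. Then $X_{s,t}=X(\dfan,p)$ with $p=(0,s,\infty,1/t)$. Its slices are those of Example~\ref{ex:line} for the vectors $e_1,-e_1,e_2,-e_2$. That example shows that
$$
x_{e_1}\in A(S_1)\cap A(S_2),\qquad x_{e_2}\in A(S_3)\cap A(S_4),
$$
and we have $(x_{e_1}\cdot x_{e_2})=1$. With $f=(y-s)/y$, we compute $f(1/t)/f(\infty)=1-st$. So the second claim follows from Theorem~\ref{thm:cross}.

By Corollary~\ref{cor:gamma}, the period group is countable and depends only on the $\AA^1$-homotopy type. Thus each type occurs for at most countably many values of $st$.
\end{proof}

\end{document}
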